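\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\def\SL{\mathrm{SL}(2,\mathbb{R})}
\def\tr{\mathrm{tr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{\textbf{Irreducible $\SL$-representations of alternating knot groups}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that if a knot has a reduced alternating diagram with a two-sided region, then its group has an irreducible $\SL$-representation with any sufficiently large meridian trace. This answers a question of Reid for these knots, with no condition on the Alexander polynomial, the signature or the essential surfaces. The same conclusion holds for every knot with a ``homogeneous clasp'', alternating or not.
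\end{abstract}

\tableofcontents

\section{Introduction}

For a knot $K$ in $S^3$, an \emph{$\SL$-representation} of $K$ is a homomorphism $\rho:\pi_1(S^3\setminus K)\to\SL$. It is \emph{irreducible} if its image preserves no line in $\mathbb C^2$, and its \emph{meridian trace} is the trace of the image of a meridian. For the other real form $\mathrm{SU}(2)$ of $\mathrm{SL}(2,\mathbb C)$, Kronheimer and Mrowka \cite{KM} proved that every non-trivial knot has an irreducible representation. Reid asked whether this remains true for $\SL$; see \cite[Section 1]{DR} and \cite[Remark 2.5]{Liu}.

The general existence results known so far depend on the Alexander polynomial $\Delta_K$. Frohman and Klassen \cite{FK} and Heusener, Porti and Su\'arez Peir\'o \cite{HPS} deformed abelian representations into irreducible ones at a simple zero of $\Delta_K$ on the unit circle or on the positive real axis. Liu \cite{Liu} did so at a zero of any odd order on the unit circle. Dunfield and Rasmussen \cite{DR} treated the knots with a non-constant signature function and no closed essential surface in the complement. For the alternating ones among them with non-zero signature they also found parabolic representations, extending Gordon's theorem \cite{Gordon} for two-bridge knots.

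None of these results applies when $\Delta_K$ has no zero on the unit circle or on the positive real axis. This already happens for the alternating knot $6_3$, whose Alexander polynomial is $y^2-3y+3$ in the variable $y=x+x^{-1}$. Moreover, the figure-eight knot has no irreducible $\SL$-representation with an elliptic meridian \cite{DR}, so a general construction has to allow hyperbolic meridians.

In this article we construct representations directly from a diagram, with the meridian trace as a large parameter. We call a region of a diagram a \emph{bigon} if it has exactly two sides.

\begin{theorem}\label{thm_main}
Let $K$ be a knot with a reduced alternating diagram that contains a bigon. Then for every sufficiently large real number $t$, the knot $K$ has an irreducible $\SL$-representation with meridian trace $t$.
\end{theorem}

\begin{remark}
Theorem \ref{thm_main} does not settle Reid's question for all knots, nor for all alternating knots. The prime alternating knots that it leaves out are those whose reduced alternating diagrams are all basic polyhedra in the sense of Conway \cite{Conway}. Up to ten crossings these are $8_{18}$, $9_{40}$ and $10_{123}$.
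\end{remark}

The proof uses less than the alternation of the diagram. Removing a bigon leaves a link diagram, and we only need a suitable orientation of this diagram to satisfy a homogeneity condition of the kind introduced by Cromwell \cite{Cromwell} and Ozawa \cite{Ozawa}. We then call the bigon a \emph{homogeneous clasp}. The definition is in Subsection \ref{sub_clasp}.

\begin{theorem}\label{thm_general}
Let $K$ be a knot with a diagram that contains a homogeneous clasp. Then for every sufficiently large real number $t$, the knot $K$ has an irreducible $\SL$-representation with meridian trace $t$.
\end{theorem}

\begin{corollary}\label{cor}
Let $K$ be as in Theorem \ref{thm_main} or Theorem \ref{thm_general}.
\begin{enumerate}[(1)]
\item For some $t_0$, there is a continuous path $\{\rho_t\}_{t\geqslant t_0}$ of irreducible $\SL$-representations of $K$ in which $\rho_t$ has meridian trace $t$.
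\item Every satellite of $K$ with non-zero winding number has an irreducible $\SL$-representation with any sufficiently large meridian trace.
\end{enumerate}
\end{corollary}

\begin{remark}
The characters of the representations $\rho_t$ leave every compact set as $t\to\infty$. For two-bridge knots, the ideal points of the character variety were determined by Ohtsuki \cite{Ohtsuki}. More recently, Wang \cite{Wang} produced arcs of $\SL$-representations from real ideal points for several families of knots with an essential Conway sphere. His arcs arise from limiting representations with a parabolic meridian.
\end{remark}

To prove Theorem \ref{thm_general}, we cut the diagram into a \emph{core}, which contains the clasp, and \emph{branches} attached to it. When $t$ is large, the equations on a branch can be solved for arbitrary bounded boundary data. What remains is a perturbation of an explicit system on the core. This system has non-zero degree because the two ends of the clasp lie in opposite classes of a bipartite graph.

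Section 2 sets up the equations and the decomposition. The branches are treated in Section 3, and the degree is computed in Section 4. In Section 5 we glue the solutions together and prove the main results. Two matrix computations are left to the Appendix.

\section{Preliminary}

Diagrams are drawn on an oriented sphere $S^2$. The \emph{segments} of a diagram are the edges of its underlying four-valent graph, and its \emph{regions} are the faces of this graph. Throughout, we write
$$t=m+m^{-1},\qquad \kappa=m^{-1},\qquad U(b)=\begin{bmatrix}1&b\\0&1\end{bmatrix},\qquad L(c)=\begin{bmatrix}1&0\\c&1\end{bmatrix},$$
where $m>1$.

\subsection{Labelings of the regions}

Let $W$ be one of the four regions at a crossing, and let $W'$ be the opposite region. The \emph{over-neighbor} $B'$ and the \emph{under-neighbor} $B$ of $W$ are the regions separated from $W$ by the over-strand and by the under-strand respectively. A \emph{labeling} of a knot diagram assigns a matrix $g_R\in\SL$ to each region $R$, so that at each crossing
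\begin{equation}\label{eq_Dehn}
g_W=g_{B'}\,g_{W'}^{-1}\,g_B.
\end{equation}
This condition does not depend on which of the four regions is called $W$. It is preserved when all the labels are multiplied by one matrix on the left and by one matrix on the right.

The relations (\ref{eq_Dehn}) are those of the Dehn presentation of the knot group \cite[Section V.8]{LS}. Hence a labeling defines a representation whose image contains all the matrices $g_R^{-1}g_{R'}$. If $R$ and $R'$ are the two sides of a segment, then $g_R^{-1}g_{R'}$ is the image of a meridian or of its inverse, and we call $\tr(g_R^{-1}g_{R'})$ the \emph{trace of the segment}. By (\ref{eq_Dehn}), opposite segments at a crossing have the same trace.

\subsection{Coordinates at a crossing}

For $g,g'\in\SL$, let
$$w(g)=g_{11},\qquad X(g,g')=g_{11}g'_{12}-g_{12}g'_{11},\qquad Y(g,g')=g_{11}g'_{21}-g_{21}g'_{11}.$$
Expanding the trace and using $\det g=\det g'=1$, we have
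\begin{equation}\label{eq_XY}
X(g,g')\,Y(g,g')=w(g)w(g')\,\tr(g^{-1}g')-w(g)^2-w(g')^2.
\end{equation}
If $w(g)\neq0$, then $g$ is determined by $w(g)$ and the ratios $\xi(g)=g_{12}/g_{11}$ and $\eta(g)=g_{21}/g_{11}$. The \emph{translation} $g\mapsto L(c)gU(b)$ preserves $w$, $X$ and $Y$, and adds $b$ to $\xi$ and $c$ to $\eta$. These quantities are a form of the region variables and the Ptolemy coordinates of the octahedral decomposition; compare \cite{CM,KKY,MS}. The following two lemmas are proved in the Appendix. We abbreviate $w(g_R)$ to $w_R$.

\begin{lemma}\label{lem_crossing}
Let $g_W,g_{W'},g_B,g_{B'}\in\SL$ have non-zero $(1,1)$-entries. Then (\ref{eq_Dehn}) holds provided that
\begin{gather*}
X(g_W,g_B)=-X(g_{W'},g_{B'}),\qquad Y(g_W,g_{B'})=-Y(g_{W'},g_B),\\
X(g_W,g_B)\,Y(g_W,g_{B'})=w_Ww_{W'}-w_Bw_{B'}.
\end{gather*}
\end{lemma}

\begin{lemma}\label{lem_closing}
Let $(g_W,g_B,g_{B'})$ and $(g_{W'},g_B^*,g_{B'}^*)$ be triples in $\SL$ with non-zero $(1,1)$-entries, such that $w(g_B^*)=w_B$ and $w(g_{B'}^*)=w_{B'}$. Suppose that $g_W^{-1}g_B$, $g_W^{-1}g_{B'}$, $g_{W'}^{-1}g_B^*$ and $g_{W'}^{-1}g_{B'}^*$ all have trace $t$, and that
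\begin{gather*}
X(g_W,g_B)=-X(g_{W'},g^*_{B'}),\qquad Y(g_W,g_{B'})=-Y(g_{W'},g^*_B),\\
X(g_W,g_B)\,Y(g_W,g_{B'})=w_Ww_{W'}-w_Bw_{B'}\neq0.
\end{gather*}
Then $\xi(g_B)-\xi(g_{B'})=\xi(g_B^*)-\xi(g_{B'}^*)$, and the same holds for $\eta$.
\end{lemma}

\subsection{Homogeneous clasps}\label{sub_clasp}

Let $D$ be a knot diagram. A \emph{clasp} is a bigon $V$ with two distinct crossings $e_1,e_2$ and two distinct adjacent regions $B_+,B_-$. Let $W_i$ be the region opposite to $V$ at $e_i$. Smooth $e_1$ and $e_2$ so that $B_+$ and $B_-$ merge, and discard the circle $\partial V$. We obtain a link diagram $D'$ with a region $O$ containing $B_+$, $B_-$ and $V$. The diagram $D'$ is connected, since the first smoothing merges two distinct regions and the second one only removes a kink.

Let $\alpha_i\subset\partial O$ be the arc of $D'$ created at $e_i$. An orientation of $D'$ is \emph{admissible} if $O$ lies on the left of one of $\alpha_1,\alpha_2$ and on the right of the other. Admissible orientations exist. This is clear if the two arcs lie on different components of $D'$. Suppose they lie on the same component. The strands of $D$ are connected in the same way as in the band surgery of $D'$ from $\alpha_1$ to $\alpha_2$ across $O$. If $O$ were on the same side of both arcs, this surgery would respect the orientation and would split the component into two, whereas $D$ is a knot diagram.

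Fix an admissible orientation, and smooth all the crossings of $D'$ according to it. Each crossing of $D$ has now been smoothed. In the notation of (\ref{eq_Dehn}), let $B$ and $B'$ be the two regions that merge. The \emph{type} of the crossing is left or right, according to the side on which $B'$ lies when one looks from $W$ to $W'$. It is unchanged when $W$ and $W'$ are exchanged. Let $\widehat\Gamma$ be the graph whose vertices are $\partial V$ and the Seifert circles of $D'$, and whose edges are the crossings of $D$. Recall that a \emph{block} of a graph is a maximal connected subgraph that has no cut vertex. We call the clasp \emph{homogeneous} if, for some admissible orientation, the type is constant on each block of $\widehat\Gamma$.

A \emph{layer} is a component of the complement of the Seifert circles of $D'$ in $S^2$. Collapsing the disks that lie outside a layer to points, we obtain a plane graph whose vertices are the boundary circles of the layer and whose edges are the crossings of $D'$ in it. This graph is connected since $D'$ is, and its faces are the regions of $D'$ in the layer. It is bipartite, because the layer is on the left of one end of each edge and on the right of the other. Since each circle separates $S^2$, every block of $\widehat\Gamma$ lies in a single layer.

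\begin{lemma}\label{lem_alt}
Every bigon of a reduced alternating knot diagram is a homogeneous clasp.
\end{lemma}

\begin{proof}
In a reduced diagram, opposite regions at a crossing are distinct, so a bigon is a clasp. Color the regions in the checkerboard fashion. In an alternating diagram, the side on which the over-neighbor of $W$ lies depends only on the color of $W$. The regions that merge within one layer have the same color. Hence all the crossings in one layer have the same type.
\end{proof}

\subsection{The core and the branches}\label{sub_core}

From now on we fix a homogeneous clasp $V$ and an orientation as in the definition. Let $\Lambda$ be the layer containing $O$, and let $u_i$ be the Seifert circle containing $\alpha_i$. By admissibility, $u_1$ and $u_2$ lie in \emph{opposite classes} of the bipartite graph of $\Lambda$. Add to this graph an edge $e_*$ from $u_1$ to $u_2$ through $V$. The \emph{core} $\widehat H$ is the block containing $e_*$, and we let $H=\widehat H-e_*$. Then $H$ is connected and bipartite, every face of $\widehat H$ is bounded by a cycle, and the edges of $H$ have the same type as $e_1$ and $e_2$. In particular, after exchanging $B_+$ and $B_-$ if necessary, the relations at $e_1$ and $e_2$ are
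\begin{equation}\label{eq_clasp}
g_{W_1}=g_{B_-}g_V^{-1}g_{B_+}\qquad\text{and}\qquad g_{W_2}=g_{B_+}g_V^{-1}g_{B_-}.
\end{equation}

The rest of the graph of $\Lambda$ consists of subgraphs that are each attached to $\widehat H$ at one vertex. We may therefore identify each face of $\widehat H$ with the region of $D$ that is adjacent to its edges. The two faces along $e_*$ are $B_+$ and $B_-$. A \emph{corner} is a pair $\sigma=(u,B)$ of a vertex and an incident face of $\widehat H$. The four corners $(u_i,B_\pm)$ are \emph{special}, and the others are \emph{ordinary}.

Delete the edges of $H$ from the Seifert graph of $D'$. Each component of the result contains exactly one vertex $u$ of the core, and we call it the \emph{branch} at $u$. We divide this branch into \emph{pieces}, which are connected bipartite plane graphs, each with a root vertex and a root face:
\begin{enumerate}[(a)]
\item For each circle $C$ of the branch, $P(C)$ is the graph of the layer adjacent to $C$ on the side away from $\Lambda$. Its root vertex is $C$, and its root face is chosen arbitrarily.
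\item For each corner $\sigma=(u,B)$, $P(\sigma)$ consists of $u$ and everything in the graph of $\Lambda$ that is attached to $u$ inside the face $B$. Its root vertex is $u$, and its root face is $B$.
\end{enumerate}
A piece may have no edge. Each crossing of the branch is an edge of exactly one piece, and each circle $C\neq u$ of the branch is a non-root vertex of exactly one piece.

The \emph{regions of the branch} are the faces of its pieces, and the \emph{segments of the branch} are the segments of $D$ that lie on its circles. A face $B$ of the core is a region of several branches, and we denote its label in the branch at $u$ by $g_\sigma$, where $\sigma=(u,B)$. Every other region of $D$, except $V$, belongs to exactly one branch.

If $u$ has $k$ corners, then the segments of the branch, joined across the crossings of the branch, form exactly $k$ \emph{strands}. Indeed, they have two free ends at each edge of $\widehat H$ at $u$, and they contain no closed curve because $K$ is a knot.

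\subsection{Perturbation of equations}

We use the implicit function theorem in the following form. Let $F(y,z,\kappa)$ be smooth, and let $y_0(z)$ be a smooth solution of $F(y,z,0)=0$ along which $\partial F/\partial y$ is invertible. Then for every compact set $Z$ of parameters $z$, the solution $y_0$ extends to a smooth solution $y(z,\kappa)$ on a neighborhood of $Z\times\{0\}$. We also use the homotopy invariance of the Brouwer degree on a bounded open set, and the fact that a map of non-zero degree has a zero \cite[Chapter 1]{Deimling}.

\section{Labelings of the branches}

In this section we solve the equations on one branch, with two free parameters at each corner.

\begin{proposition}\label{prop_branch}
Let $u$ be a vertex of the core. Let the real parameters $(b_\sigma,c_\sigma)$, indexed by the corners at $u$, range over a bounded open set. Then for all sufficiently small $\kappa>0$, the regions of the branch at $u$ have labels $g_R\in\SL$ such that:
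\begin{enumerate}[(1)]
\item (\ref{eq_Dehn}) holds at each crossing of the branch, and each segment of the branch has trace $t$;
\item the matrices $g_\sigma$, and the matrices $\kappa g_W$ for the faces $W$ of $P(u)$, are smooth functions of $(b,c,\kappa)$ that extend smoothly to $\kappa=0$, where
$$g_\sigma=\begin{bmatrix}1+b_\sigma c_\sigma&b_\sigma\\c_\sigma&1\end{bmatrix}\qquad\text{and}\qquad \kappa g_W=\begin{bmatrix}1&0\\0&0\end{bmatrix}.$$
\end{enumerate}
\end{proposition}

The proof of Proposition \ref{prop_branch} rests on the next lemma. It is a version of the classical non-singularity of the Seifert matrix of a special alternating diagram; compare \cite{Crowell,Cromwell}.

\begin{lemma}\label{lem_linear}
Let $P$ be a connected bipartite plane graph, with each edge $e$ directed from its end $e^+$ in the first class to its end $e^-$ in the second. Choose a face $F(e)$ adjacent to each edge $e$, on the same side for all the edges of a block. Let $f$ be a function on the vertices and $\gamma$ a function on the faces such that
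$$f(e^+)-f(e^-)=\gamma(F(e))$$
for all $e$. If $f$ vanishes at one vertex and $\gamma$ vanishes at one face, then $f=0$ and $\gamma=0$.
\end{lemma}

\begin{proof}
It suffices to show that $\gamma$ has the same value on the two sides of each edge. For a block with one edge the two sides are the same face. Consider any other block, and identify its faces with the faces of $P$ adjacent to its edges. Let $F$ be one of them, with $2k$ sides. The directions of the edges alternate around $F$, so $F(e)=F$ for every second side $e$. Adding the increments of $f$ around $F$, we see that $\gamma(F)$ is the average of $\gamma(F(e))$ over the other $k$ sides.

Draw an arrow across each edge $e$ of the block, pointing into $F(e)$. This gives a connected directed graph in which each vertex has as many incoming as outgoing arrows, so it is strongly connected. By the averaging property, an arrow that starts at a maximum of $\gamma$ ends at a maximum. Hence $\gamma$ is constant on the faces of the block.
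\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_branch}]
We first rescale the labels piece by piece so that the equations extend smoothly to $\kappa=0$. We then write down a square system, and show that it has a non-degenerate solution at $\kappa=0$.

\medskip
Call the two classes of vertices of a piece \emph{upper} and \emph{lower}, in such a way that the root is lower in each $P(C)$ and upper in each $P(\sigma)$. The unknowns are a pair $(p_C,q_C)$ for each circle $C\neq u$, and a matrix
$$h_R=\begin{bmatrix}a_R&\beta_R\\ \gamma_R&(1+\beta_R\gamma_R)/a_R\end{bmatrix}$$
for each region $R$, with $\beta_R=\gamma_R=0$ for the root faces. We call the $a_R$ the \emph{diagonal} unknowns. The \emph{base point} is the point at which they equal $1$ and all the other unknowns vanish. Let
$$N=\begin{bmatrix}\kappa^{-1/2}&0\\0&\kappa^{1/2}\end{bmatrix},\qquad J=\begin{bmatrix}0&1\\-1&0\end{bmatrix},\qquad E_\kappa(h)=\kappa NhN=\begin{bmatrix}h_{11}&\kappa h_{12}\\ \kappa h_{21}&\kappa^2h_{22}\end{bmatrix}.$$
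Note that $Jh^{-1}J^{-1}=h^T$ for $h\in\SL$. For a non-root vertex $C$ of a piece $P$, let
$$\psi_C(h)=\begin{cases}L(p_C)\,NhN\,U(q_C)&\text{if $C$ is upper in $P$,}\\ U(-q_C)\,JNhNJ^{-1}L(-p_C)&\text{if $C$ is lower in $P$.}\end{cases}$$
Define bijections $\Phi_P$ of $\SL$ recursively by
$$\Phi_{P(u)}(h)=NhN,\qquad \Phi_{P(\sigma)}(h)=U(b_\sigma)hL(c_\sigma),\qquad \Phi_{P(C)}=\Phi_P\circ\psi_C,$$
where in the last formula $C$ is a non-root vertex of $P$. For each face $R$ of $P$ we set $g_R=\Phi_P(h_R)$.

Let $C$ be a vertex of a piece $P$, and let $W$ be a region adjacent to $C$ on the other side from $P$. Put
$$Z_W=\kappa\,\Phi_P^{-1}(g_W)\ \text{ if $C$ is upper in $P$},\qquad Z_W=\kappa\,\big(\Phi_P^{-1}(g_W)\big)^{-1}\ \text{ if $C$ is lower in $P$}.$$
By the definitions, $Z_W$ is given by the following list:
$$\begin{array}{ll}
L(p_C)E_\kappa(h_W)U(q_C)&\text{if $C$ is not the root of $P$ and is upper,}\\
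L(p_C)E_\kappa(h_W^T)U(q_C)&\text{if $C$ is not the root of $P$ and is lower,}\\
U(-b_\sigma)E_\kappa(h_W)L(-c_\sigma)&\text{if $C=u$ and $P=P(\sigma)$,}\\
E_\kappa\big(L(-c_\sigma)h_W^{-1}U(-b_\sigma)\big)&\text{if $C=u$, $P=P(u)$ and $W$ is a face of $P(\sigma)$,}\\
E_\kappa\big(U(q_C)h_W^{-1}L(p_C)\big)&\text{if $C\neq u$, $P=P(C)$ and $C$ is upper in its other piece,}\\
E_\kappa\big((U(q_C)h_WL(p_C))^T\big)&\text{if $C\neq u$, $P=P(C)$ and $C$ is lower in its other piece.}
\end{array}$$
Thus $Z_W$ is polynomial in $\kappa$, and at $\kappa=0$ it has the form
\begin{equation}\label{eq_rankone}
Z_W=\lambda_W\begin{bmatrix}1\\p\end{bmatrix}\begin{bmatrix}1&q\end{bmatrix}.
\end{equation}
Here $(p,q)=(p_C,q_C)$ if $C$ is not the root of $P$, and $(p,q)=(0,0)$ if it is. The factor $\lambda_W$ does not depend on the parameters $(b,c)$, and it equals $a_W^{\pm1}$ when the non-diagonal unknowns vanish.

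\medskip
Next we write down the equations. Consider an edge of $P$ with upper end $C$ and lower end $C'$. Let $W$ and $W'$ be the regions at this crossing across $C$ and $C'$ respectively, and let $B$ and $B'$ be as in (\ref{eq_Dehn}). Since $\Phi_P$ is a multiplication on the left and on the right, (\ref{eq_Dehn}) is equivalent to
\begin{equation}\label{eq_scaled}
Z_W=h_{B'}Z_{W'}h_B.
\end{equation}
Both sides have determinant $\kappa^2$, and their $(1,1)$-entries are close to $1$ near the base point when $\kappa$ is small. Hence (\ref{eq_scaled}) amounts to three equations, the equality of the values of $w$, $\xi$ and $\eta$ on the two sides.

For a segment between a face $R$ of $P$ and a region $W$ as above, let $\tau$ be $\kappa$ times its trace. Then $\tau=\tr(h_R^{-1}Z_W)$ if the circle is upper, and $\tau=\tr(h_RZ_W)$ if it is lower. So $\tau$ is also polynomial in $\kappa$. We impose $\tau=1+\kappa^2$ on one segment of each strand. Finally, we impose $a_{R_0}=1$ for the root face $R_0$ of $P(u)$.

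If the branch has $n$ crossings, $l$ circles and $k$ corners, then there are $3n+k+1$ equations. There are $l+k$ pieces, with $l-1$ non-root vertices in total, and hence with $n-l+1$ non-root faces by Euler's formula. So there are $n+k+1$ diagonal unknowns and $2n$ others, and the system is square. At $\kappa=0$ it does not depend on $(b,c)$, and the base point is a solution.

\medskip
It remains to show that a tangent vector at the base point that solves the linearized system at $\kappa=0$ is zero. We denote its components by dots. By (\ref{eq_rankone}), the linearized equations for $\eta$ and $\xi$ in (\ref{eq_scaled}) are
$$\dot p_C-\dot p_{C'}=\dot\gamma_{B'}\qquad\text{and}\qquad \dot q_C-\dot q_{C'}=\dot\beta_B,$$
where $\dot p$ and $\dot q$ are read as $0$ at the root of $P$. As the clasp is homogeneous, Lemma \ref{lem_linear} applies to both families of equations in each piece. Hence all the non-diagonal components vanish.

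When the non-diagonal unknowns vanish, the equation for $w$ reads $\lambda_W=\lambda_{W'}a_Ba_{B'}$. The values of $\tau$ on the two halves of the under-strand are $\lambda_W/a_B$ and $\lambda_{W'}a_{B'}$, and those on the two halves of the over-strand are $\lambda_W/a_{B'}$ and $\lambda_{W'}a_B$. Therefore $\dot\tau$ is constant along each strand, and so vanishes on every segment. This means that $\dot a_R=\pm\dot a_W$ for the two sides $R$, $W$ of each segment. Any two regions of the branch are joined by a chain of such adjacencies, and $\dot a_{R_0}=0$. So the diagonal components vanish as well.

The implicit function theorem now gives a solution for small $\kappa$ that is smooth in $(b,c,\kappa)$ and equals the base point at $\kappa=0$. This gives (2). For $\kappa>0$ the relations (\ref{eq_Dehn}) hold, so the trace is constant along each strand and equals $(1+\kappa^2)/\kappa=t$. This gives (1).
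\end{proof}

\section{The limit equations on the core}

We call the vertices $u_1,u_2$ and the faces $B_+,B_-$ of $\widehat H$ \emph{fixed}, and the other vertices and faces \emph{free}. Assign a number $r_u>0$ to each vertex and a number $A_B>0$ to each face, equal to $1$ on the fixed ones. For a corner $\sigma=(u,B)$ let $z_\sigma=r_u/A_B$, and let
$$\mathcal C=\{(r,A)\mid z_\sigma<1\text{ for every ordinary corner }\sigma\}.$$
This set contains the point $(r^0,A^0)$ with $r_u^0=\frac12$ at the free vertices and $A_B^0=2$ at the free faces. Let $\sigma^+=(v,B)$ and $\sigma^-=(v',B)$ be the corners that follow and precede $\sigma$ around $B$. For an ordinary corner $\sigma$, define
\begin{equation}\label{eq_theta}
\theta_\sigma=\log\frac{A_B-r_u}{\sqrt{r_vr_{v'}}}=\log(1-z_\sigma)-\frac12\big(\log z_{\sigma^+}+\log z_{\sigma^-}\big).
\end{equation}
Let $\Theta$ be the map on $\mathcal C$ with one component for each free vertex and each free face, namely the sum of $\theta_\sigma$ over its corners.

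\begin{proposition}\label{prop_degree}
There is an open set $\Omega$ with compact closure in $\mathcal C$ such that $\Theta$ has no zero on $\partial\Omega$ and has degree $\pm1$ on $\Omega$.
\end{proposition}

If there is no free vertex and no free face, then $\mathcal C$ is a point and we take $\Omega=\mathcal C$.

\begin{remark}
Up to signs, $\Theta$ is the gradient of $\sum_\sigma\big(\mathrm{Li}_2(z_\sigma)+\frac12\log z_\sigma\log z_{\sigma^+}\big)$ in the logarithmic coordinates. The quadratic part of this function is the form that appears in the Nahm sum of Garoufalidis and L\^e \cite{GL} for the tail of the colored Jones polynomial of an alternating link. As in their work, its non-negativity on a cone is the basic estimate.
\end{remark}

To prove Proposition \ref{prop_degree}, we deform $\Theta$ into the gradient of a convex function. For $s\in[0,1]$, let
$$\theta^s_\sigma=\log(1-z_\sigma)-\frac s2\big(\log z_{\sigma^+}+\log z_{\sigma^-}\big)-(1-s)\log z_\sigma,$$
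and define $\Theta^s$ from the $\theta^s_\sigma$ as above, so that $\Theta^1=\Theta$.

\begin{lemma}\label{lem_compact}
The zeros of the maps $\Theta^s$, $s\in[0,1]$, lie in a compact subset of $\mathcal C$.
\end{lemma}

\begin{proof}
At a zero of $\Theta^s$, every function $f$ on the vertices and faces that vanishes on the fixed ones satisfies
\begin{equation}\label{eq_test}
\sum_{\sigma=(u,B)\text{ ordinary}}(f_u-f_B)\,\theta_\sigma^s=0.
\end{equation}
We will use two such functions. The first shows that a corner with $z_\sigma\to0$ is surrounded by corners with $z\to1$, and the second shows the converse. A parity argument then rules out both.

\medskip
Let $x_\sigma=-\log z_\sigma\geqslant0$, which is $0$ at the special corners, and let $\nu$ be the number of corners. Take $f_u=-\log r_u$ and $f_B=-\log A_B$. As $-x\log(1-e^{-x})\leqslant1$ for $x>0$, equation (\ref{eq_test}) gives
$$s\sum_\sigma x_\sigma x_{\sigma^+}+(1-s)\sum_\sigma x_\sigma^2\leqslant\nu.$$
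Since $\sum x_\sigma x_{\sigma^+}\leqslant\sum x_\sigma^2$, for every corner we have
\begin{equation}\label{eq_energy}
x_\sigma x_{\sigma^\pm}\leqslant\nu\qquad\text{and}\qquad(1-s)x_\sigma^2\leqslant\nu.
\end{equation}
If an edge $uv$ lies on a face $B$, then
$$\log A_B-\log\max\{r_u,r_v\}=\min\{x_{(u,B)},x_{(v,B)}\}\in[0,\sqrt\nu].$$
Hence the values of $\log A$ on adjacent faces differ by at most $\sqrt\nu$, and all the $\log A_B$ are uniformly bounded.

Consider a sequence of zeros, with varying $s$. After passing to a subsequence, $s$ converges, each $A_B$ converges to a positive number, and each $z_\sigma$ converges to some $\bar z_\sigma\in[0,1]$. We have to show that $0<\bar z_\sigma<1$ for every ordinary corner. By (\ref{eq_energy}),
\begin{enumerate}[(i)]
\item if $\bar z_\sigma=0$, then $\bar z_{\sigma^+}=\bar z_{\sigma^-}=1$ and $s\to1$.
\end{enumerate}
We claim that also
\begin{enumerate}[(i)]\setcounter{enumi}{1}
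\item if $\sigma$ is ordinary and $\bar z_\sigma=1$, then $\bar z_{\sigma^+}=\bar z_{\sigma^-}=0$.
\end{enumerate}

To see this, take $f_u=r^0_u/r_u-1$ and $f_B=A_B^0/A_B-1$. Then (\ref{eq_test}) becomes
$$\sum_{\sigma\text{ ordinary}}\omega_\sigma\theta_\sigma^s=0,\qquad\text{where}\quad\omega_\sigma=\frac1{A_B}\Big(\frac{r_u^0}{z_\sigma}-A_B^0\Big).$$
We bound the terms from below far out in the sequence, with positive constants $\delta$ and $M$ that do not depend on the index.

If $0<\bar z_\sigma<1$, then $\bar z_{\sigma^\pm}>0$ by (i), and the term is bounded. If $\bar z_\sigma=0$, then $z_\sigma\omega_\sigma$ has a positive limit, and $\theta^s_\sigma\geqslant\log(1-z_\sigma)+\frac14(x_{\sigma^+}+x_{\sigma^-})$ since $s\to1$. Hence
\begin{equation}\label{eq_zero}
\omega_\sigma\theta^s_\sigma\geqslant-M+\delta\,\frac{x_{\sigma^+}}{z_\sigma}+\delta\,\frac{x_{\sigma^-}}{z_\sigma}.
\end{equation}
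If $\bar z_\sigma=1$, then $\omega_\sigma$ has a negative limit because $r_u^0<A_B^0$. Since $1-z_\sigma\leqslant x_\sigma$, we have $\theta^s_\sigma\leqslant\log x_\sigma+\frac12(x_{\sigma^+}+x_{\sigma^-})+x_\sigma$. Hence
\begin{equation}\label{eq_one}
\omega_\sigma\theta^s_\sigma\geqslant-M-\frac{|\omega_\sigma|}2\log\frac{x_\sigma}{z_{\sigma^+}}-\frac{|\omega_\sigma|}2\log\frac{x_\sigma}{z_{\sigma^-}}.
\end{equation}

Consider the logarithmic term of (\ref{eq_one}) that involves $\tau=\sigma^\pm$. If $\bar z_\tau>0$, then it tends to $+\infty$. If $\bar z_\tau=0$, then $\tau$ is ordinary, and we add to it the term $\delta x_{\tau^\mp}/z_\tau=\delta x_\sigma/z_\tau$ from (\ref{eq_zero}) for $\tau$. The sum has the form $\delta y-a\log y$ with $y>0$ and with $a>0$ bounded, so it is bounded below. No term of (\ref{eq_zero}) is used twice, and the unused ones are non-negative. Since the total is $0$, the case $\bar z_\tau>0$ does not occur. This proves (ii).

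\medskip
Now suppose that $\bar z_\sigma\in\{0,1\}$ for some ordinary corner. Call a face \emph{degenerate} if it has a corner with $\bar z=0$. By (ii), there is a degenerate face. Note that $\bar z_{(u,B)}=0$ if and only if $r_u\to0$, in which case all the faces at $u$ are degenerate. By (i) and (ii), the values of $\bar z$ alternate between $0$ and $1$ around a degenerate free face. So each of its edges has an end $u$ with $r_u\to0$, and all the adjacent faces are degenerate. It follows that $B_+$ or $B_-$ is degenerate.

The boundary of this face consists of $e_*$ and a path in $H$ from $u_1$ to $u_2$. The corners in the interior of the path are ordinary, so the values of $\bar z$ alternate between $0$ and $1$ along it. They equal $1$ at both ends. Hence the path has even length, which is impossible because $u_1$ and $u_2$ lie in opposite classes.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_degree}]
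Let $\Omega$ be an open set with compact closure in $\mathcal C$ that contains the compact set of Lemma \ref{lem_compact}. By homotopy invariance, it suffices to compute the degree of $\Theta^0$. In the coordinates $\log r_u$ and $\log A_B$, the set $\mathcal C$ is an open convex cone, and $(x_\sigma)_{\sigma\text{ ordinary}}$ is a linear function. This function is injective, since any two vertices or faces are joined by a chain of corners.

We have $\theta^0_\sigma=\log(e^{x_\sigma}-1)$. So up to the signs of its components, $\Theta^0$ is the gradient of $\sum_{\sigma\text{ ordinary}}G(x_\sigma)$, where $G(x)=\int_0^x\log(e^y-1)\,dy$. As $G(x)\to+\infty$ for $x\to\infty$, this sum has a minimum on the closed cone. As $G'(x)\to-\infty$ for $x\to0$, the minimum lies in $\mathcal C$. As $G''>0$, it is the only critical point and is non-degenerate. Hence the degree is $\pm1$.
\end{proof}

\section{Proof of the main results}

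We prove Theorem \ref{thm_general} in three steps. In Subsection \ref{sub_match} we choose the parameters of the branches so that they satisfy a system of matching equations. In Subsection \ref{sub_glue} we glue the branches into a labeling of all the regions other than $V$. In Subsection \ref{sub_proof} we label $V$ and check that the representation is irreducible.

\subsection{The matching equations}\label{sub_match}

For each vertex $u$ of the core, take the labels of Proposition \ref{prop_branch} and multiply them on both sides by $\mathrm{diag}(r_u^{1/2},r_u^{-1/2})$. This preserves Proposition \ref{prop_branch} (1), and multiplies $w$, $X$ and $Y$ by $r_u$. We keep the notation $g_R$ for the new labels. For a corner $\sigma$ at $u$ and a face $W$ of $P(u)$, the following functions are smooth up to $\kappa=0$, where
\begin{equation}\label{eq_limits}
\kappa w_W=r_u,\quad w(g_\sigma)=r_u(1+b_\sigma c_\sigma),\quad \kappa X(g_W,g_\sigma)=r_ub_\sigma,\quad \kappa Y(g_W,g_\sigma)=r_uc_\sigma.
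\end{equation}
We keep $A_{B_\pm}=1$, but now treat $r_{u_1}$ and $r_{u_2}$ as unknowns.

Let $e$ be an edge of $H$ with ends $u$ and $v$. Let $W$ and $W'$ be the regions at $e$ across $u$ and $v$, and let $B$ and $B'$ be the under-neighbor and the over-neighbor of $W$. We impose
\begin{equation}\label{eq_edge}
\begin{gathered}
\kappa X(g_W,g_{(u,B)})=-\kappa X(g_{W'},g_{(v,B')}),\qquad \kappa Y(g_W,g_{(u,B')})=-\kappa Y(g_{W'},g_{(v,B)}),\\
\kappa^2X(g_W,g_{(u,B)})\,Y(g_W,g_{(u,B')})=\kappa^2(w_Ww_{W'}-A_BA_{B'}).
\end{gathered}
\end{equation}
At each corner $\sigma=(u,B)$ we impose
\begin{equation}\label{eq_corner}
w(g_\sigma)=A_B.
\end{equation}
At the clasp we impose
\begin{equation}\label{eq_extra}
\begin{gathered}
\kappa X(g_{W_1},g_{(u_1,B_+)})=0,\qquad \kappa X(g_{W_2},g_{(u_2,B_-)})=\kappa^3X(g_{W_1},g_{(u_1,B_-)}),\\
b_{(u_1,B_-)}=1.
\end{gathered}
\end{equation}

\begin{proposition}\label{prop_match}
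For all sufficiently small $\kappa>0$, the equations (\ref{eq_edge}), (\ref{eq_corner}) and (\ref{eq_extra}) have a solution. As $\kappa\to0$, these solutions stay bounded, and the numbers $r_u$, $A_B$ and $|c_{(u_1,B_+)}|$ stay bounded away from zero.
\end{proposition}

\begin{proof}
We will solve all but some of the equations (\ref{eq_corner}) by the implicit function theorem, and the remaining ones by Proposition \ref{prop_degree}.

By (\ref{eq_limits}), at $\kappa=0$ the equations (\ref{eq_edge}) become
$$r_ub_{(u,B)}=-r_vb_{(v,B')},\qquad r_uc_{(u,B')}=-r_vc_{(v,B)},\qquad r_u^2\,b_{(u,B)}c_{(u,B')}=r_ur_v.$$
Let $\varepsilon_u=1$ on the class of $u_1$ and $\varepsilon_u=-1$ on the other class. The solutions with $\varepsilon_ub_{(u,B)}>0$ are parametrized by one real number $y_e$ as follows:
\begin{equation}\label{eq_y}
\begin{aligned}
\varepsilon_ur_ub_{(u,B)}&=\varepsilon_vr_vb_{(v,B')}=\sqrt{r_ur_v}\,\exp(y_e),\\
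\varepsilon_ur_uc_{(u,B')}&=\varepsilon_vr_vc_{(v,B)}=\sqrt{r_ur_v}\,\exp(-y_e).
\end{aligned}
\end{equation}

A corner $\sigma=(u,B)$ lies between two edges of $\widehat H$. All the crossings of the core have the same type, so $B$ is the under-neighbor of the region across $u$ at one of these edges, and the over-neighbor at the other. Hence each $b_\sigma$ and each $c_\sigma$ occurs in (\ref{eq_y}) for exactly one edge, with four exceptions. By (\ref{eq_clasp}), these are $b_{(u_1,B_+)}$, $c_{(u_1,B_-)}$, $b_{(u_2,B_-)}$ and $c_{(u_2,B_+)}$, which do not occur at all.

For an ordinary corner $\sigma=(u,B)$, let $e(\sigma)$ and $e'(\sigma)$ be the edges at which $b_\sigma$ and $c_\sigma$ occur. We write (\ref{eq_corner}) as the vanishing of
$$d_\sigma=\log\big(w(g_\sigma)-r_u\big)-\log(A_B-r_u).$$
At $\kappa=0$, by (\ref{eq_limits}), (\ref{eq_y}) and (\ref{eq_theta}),
\begin{equation}\label{eq_defect}
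d_\sigma=y_{e(\sigma)}-y_{e'(\sigma)}-\theta_\sigma.
\end{equation}

Let $n$ be the number of edges of $H$. Let $\mathcal M$ be the graph whose vertices are these edges, with an arrow from $e'(\sigma)$ to $e(\sigma)$ for each of the $2n-2$ ordinary corners. It is connected, since $H$ is connected and the edges of $H$ at any one vertex are linked by ordinary corners. So its cycle space has dimension $n-1$. The corners of a free vertex or of a free face form a directed cycle of $\mathcal M$. By Euler's formula there are $n-1$ such cycles. They are linearly independent by the injectivity noted in the proof of Proposition \ref{prop_degree}, so they form a basis. Choose a spanning tree $T$ of $\mathcal M$.

Regard the values $(r,A)\in\overline\Omega$ on the free vertices and faces as parameters, and omit the equations $d_\sigma=0$ for the $n-1$ ordinary corners outside $T$. There remain $4n+6$ equations in the $4n+6$ unknowns $r_{u_1}$, $r_{u_2}$, $b_\sigma$ and $c_\sigma$. At $\kappa=0$ we solve them in the following order.
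\begin{enumerate}[(1)]
\item The first two equations of (\ref{eq_extra}) give $b_{(u_1,B_+)}=b_{(u_2,B_-)}=0$.
\item The equations (\ref{eq_corner}) at these two corners give $r_{u_1}=r_{u_2}=1$.
\item The equations (\ref{eq_edge}) are solved by (\ref{eq_y}). The last equation of (\ref{eq_extra}) determines one of the $y_e$, and the equations $d_\sigma=0$ for $\sigma\in T$ determine the others.
\item Since $b_{(u_1,B_-)}$ and $b_{(u_2,B_+)}$ are non-zero, the equations (\ref{eq_corner}) at the other two special corners give $c_{(u_1,B_-)}=c_{(u_2,B_+)}=0$.
\end{enumerate}
The same four steps show that the linearized system has only the zero solution; note that the equations in (3) are linear in the logarithms of the absolute values of the unknowns. Hence this solution extends smoothly to small $\kappa$, uniformly over $\overline\Omega$.

Substituting it into the omitted functions $d_\sigma$, we obtain a map $\Psi_\kappa:\overline\Omega\to\mathbb R^{n-1}$ that is jointly continuous in $(r,A)$ and $\kappa$. By (\ref{eq_defect}), the component of $\Psi_0$ indexed by $\sigma\notin T$ is minus the signed sum of $\theta$ around the cycle that $\sigma$ forms with $T$. These cycles are also a basis of the cycle space. So $\Psi_0$ is the composition of $\Theta$ with a linear isomorphism. By Proposition \ref{prop_degree}, $\Psi_\kappa$ has degree $\pm1$ on $\Omega$ for all small $\kappa$, and therefore has a zero. The bounds follow from (\ref{eq_y}) and the compactness of $\overline\Omega$.
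\end{proof}

\subsection{Gluing the branches}\label{sub_glue}

\begin{proposition}\label{prop_glue}
Let $\kappa$ be sufficiently small, and take the solution of Proposition \ref{prop_match}. Then the labels of each branch can be changed by a translation so that $g_{(u,B)}$ depends only on $B$, and $g_{B_-}=\mathrm I$. The resulting labels of the regions other than $V$ satisfy (\ref{eq_Dehn}) at all the crossings other than $e_1$ and $e_2$.
\end{proposition}

\begin{proof}
Consider the plane graph whose vertices are the vertices and the faces of $\widehat H$, and whose edges are the corners $(u,B)$, directed from $u$ to $B$. It divides $S^2$ into quadrilaterals, one for each edge of $\widehat H$. The function $\sigma\mapsto(\xi(g_\sigma),\eta(g_\sigma))$ is a cochain on this graph.

By (\ref{eq_limits}), for small $\kappa$ the numbers $w_W$, $w_{W'}$ and $w_Ww_{W'}-A_BA_{B'}$ in (\ref{eq_edge}) are positive. By Proposition \ref{prop_branch} (1), (\ref{eq_edge}) and (\ref{eq_corner}), Lemma \ref{lem_closing} therefore applies at each edge of $H$. It says that the cochain is closed on the corresponding quadrilateral. The boundary of the quadrilateral of $e_*$ is minus the sum of the boundaries of the others, so the cochain is closed there too. Hence it is exact:
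$$\big(\xi(g_{(u,B)}),\eta(g_{(u,B)})\big)=(\xi_B,\eta_B)-(\xi_u,\eta_u),$$
and we may take $\xi_{B_-}=\eta_{B_-}=0$.

Apply the translation by $(\xi_u,\eta_u)$ to the branch at $u$. Then $g_{(u,B)}$ has coordinates $(w,\xi,\eta)=(A_B,\xi_B,\eta_B)$, which do not depend on $u$. Translations preserve $w$, $X$, $Y$ and the conclusions of Proposition \ref{prop_branch} (1). So (\ref{eq_Dehn}) still holds at the crossings of the branches, and by Lemma \ref{lem_crossing} it holds at the edges of $H$.
\end{proof}

\subsection{Closing the clasp}\label{sub_proof}

\begin{proof}[Proof of Theorem \ref{thm_general}]
Take the labels of Proposition \ref{prop_glue}, and write
$$g_{B_-}=\mathrm I\qquad\text{and}\qquad g_{B_+}=\begin{bmatrix}1&\xi\\ \eta&1+\xi\eta\end{bmatrix}.$$
For $i=1,2$, both $g_{W_i}$ and $g_{B_+}^{-1}g_{W_i}$ have trace $t$, and $w_{W_i}>1$ for small $\kappa$ by (\ref{eq_limits}).

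We first compute $g_{W_1}$. As $X(g_{W_1},g_{B_+})=0$, equation (\ref{eq_XY}) gives $w_{W_1}^2-tw_{W_1}+1=0$, so $w_{W_1}=m$. Then (\ref{eq_XY}) gives $X(g_{W_1},\mathrm I)\,Y(g_{W_1},\mathrm I)=0$. The first factor is non-zero by (\ref{eq_limits}) and (\ref{eq_extra}). Hence
$$g_{W_1}=\begin{bmatrix}m&m\xi\\0&m^{-1}\end{bmatrix}.$$
In particular, $\xi=-\kappa X(g_{W_1},g_{B_-})$ and $\eta=\kappa Y(g_{W_1},g_{B_+})$. By (\ref{eq_limits}) and Proposition \ref{prop_match}, both numbers are non-zero for small $\kappa$ and stay bounded as $\kappa\to0$.

Define the label of $V$ by
$$g_V^{-1}=g_{W_1}g_{B_+}^{-1}=\begin{bmatrix}m&0\\-\eta/m&m^{-1}\end{bmatrix},$$
so that the first relation of (\ref{eq_clasp}) holds. The second relation says that $g_{W_2}=g_{B_+}g_V^{-1}$. Both sides of it are matrices $g\in\SL$ with
$$g_{12}=\xi/m,\qquad \tr\, g=t,\qquad \tr(g_{B_+}^{-1}g)=t,\qquad g_{11}>1.$$
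For $g_{W_2}$, the first condition is the second equation of (\ref{eq_extra}). For $g_{B_+}g_V^{-1}$, whose first row is $(m-\xi\eta/m,\ \xi/m)$, all four conditions follow by multiplication. These conditions determine $g$. Indeed, the first three give $g_{22}=t-g_{11}$ and, since $\xi\neq0$, $g_{21}=\eta(g_{11}-m^{-1})$. Then $\det g=1$ becomes
$$(g_{11}-m^{-1})(g_{11}-m+\xi\eta/m)=0,$$
and the first factor is non-zero. So the second relation holds. We have thus constructed a labeling of $D$, and with it a representation with meridian trace $t$.

The image of this representation contains $g_{B_-}^{-1}g_{W_1}=g_{W_1}$ and $g_V^{-1}g_{B_-}=g_V^{-1}$. The eigenlines of the first matrix are spanned by $(1,0)$ and $(-m\xi,\ m-m^{-1})$. Those of the second are spanned by $(0,1)$ and $(m-m^{-1},\ -\eta/m)$. So the two matrices have a common eigenline only if $\xi\eta=0$ or $\xi\eta=(m-m^{-1})^2$. Neither holds when $m$ is large, and the representation is irreducible.
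\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
This follows from Lemma \ref{lem_alt} and Theorem \ref{thm_general}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For (1), the irreducible $\SL$-representations of $K$ form a semi-algebraic set, whose image under the meridian trace contains a ray. A semi-algebraic map has a semi-algebraic section over its image, and a semi-algebraic function of one variable is continuous outside a finite set \cite[Chapters 3 and 6]{vdD}. This gives the path.

For (2), let $k>0$ be the winding number, and let $\mu$ and $\lambda$ be a meridian and a longitude of $K$. The exterior of the satellite is the union of the exterior of $K$ and the exterior $Q$ of the pattern in a solid torus. The group $H_1(Q)$ is freely generated by $\lambda$ and the meridian $\mu'$ of the satellite, and $\mu=k\mu'$ in it. Given a large number $m$, take an irreducible representation $\rho$ of $K$ with meridian trace $m^k+m^{-k}$. The matrix $\rho(\mu)$ has a $k$-th root of trace $m+m^{-1}$, which commutes with $\rho(\lambda)$. Sending $\mu'$ to this root and $\lambda$ to $\rho(\lambda)$ defines an abelian representation of $\pi_1(Q)$ that agrees with $\rho$ on the common torus. By van Kampen's theorem, the two combine into the required representation.
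\end{proof}

\section{Appendix: computations at a crossing}

\subsection{Proof of Lemma \ref{lem_crossing}}

\begin{proof}
Let $G=g_{B'}g_{W'}^{-1}$ and $\tilde g=Gg_B$. We have to show that $\tilde g=g_W$. Note that $X(g,g')=(g'g^{-1})_{12}$ and $Y(g,g')=(g^{-1}g')_{21}$, and that both functions are antisymmetric. From $\tilde gg_B^{-1}=g_{B'}g_{W'}^{-1}$ and $g_{B'}^{-1}\tilde g=g_{W'}^{-1}g_B$, we obtain
\begin{equation}\label{eq_app}
\begin{aligned}
X(\tilde g,g_B)&=-X(g_{W'},g_{B'})=X(g_W,g_B),\\
Y(\tilde g,g_{B'})&=-Y(g_{W'},g_B)=Y(g_W,g_{B'}).
\end{aligned}
\end{equation}
Moreover, $w(\tilde g)=G_{11}w_B+G_{12}(g_B)_{21}$ and $w_{B'}=G_{11}w_{W'}+G_{12}(g_{W'})_{21}$. Eliminating $G_{11}$ gives
$$w(\tilde g)w_{W'}-w_Bw_{B'}=X(g_{W'},g_{B'})\,Y(g_{W'},g_B)=w_Ww_{W'}-w_Bw_{B'}.$$
Hence $w(\tilde g)=w_W$. By (\ref{eq_app}), the off-diagonal entries of $\tilde g$ and $g_W$ then agree. Since both matrices have determinant $1$ and $w_W\neq0$, they are equal.
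\end{proof}

\subsection{Proof of Lemma \ref{lem_closing}}

\begin{proof}
Let $Y=Y(g_W,g_{B'})$, which is non-zero. We have $\xi(g')-\xi(g)=X(g,g')/(w(g)w(g'))$. Hence the hypotheses and (\ref{eq_XY}) give
\begin{align*}
Y\cdot\big(\xi(g_B)-\xi(g_W)\big)&=\frac{w_{W'}}{w_B}-\frac{w_{B'}}{w_W},&
Y\cdot\big(\xi(g_{B'})-\xi(g_W)\big)&=t-\frac{w_W}{w_{B'}}-\frac{w_{B'}}{w_W},\\
Y\cdot\big(\xi(g^*_B)-\xi(g_{W'})\big)&=\frac{w_{W'}}{w_B}+\frac{w_B}{w_{W'}}-t,&
Y\cdot\big(\xi(g^*_{B'})-\xi(g_{W'})\big)&=\frac{w_B}{w_{W'}}-\frac{w_W}{w_{B'}}.
\end{align*}
In each row, the first expression minus the second equals $\frac{w_{W'}}{w_B}+\frac{w_W}{w_{B'}}-t$. This proves the statement for $\xi$. Transposing all the matrices and exchanging $B$ with $B'$ preserves the hypotheses and exchanges $\xi$ with $\eta$, which gives the statement for $\eta$.
\end{proof}

\end{document}
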